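\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Uinc}{U'_{n,N}}

\title{A short proof of the Berry--Esseen theorems for\\
incomplete U-statistics with Bernoulli sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leung recently proved Berry--Esseen bounds for incomplete U-statistics with
Bernoulli sampling in three regimes of the computational budget. In two of them,
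including the main one in which the budget is comparable to the sample size, the
proof is a long application of Stein's method for Studentized nonlinear
statistics. We give a short proof of all three theorems at full strength, with
numerical constants. Given the data, clearing the random denominator reduces the
problem to the classical Berry--Esseen theorem. A Taylor expansion in the
conditional variance then leaves a single covariance to estimate. No censoring or
exponential tail bound is needed, and several error terms improve or disappear.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random elements of a measurable space with a
common law, and let $h$ be a real-valued, measurable, symmetric function of $m$
such elements. Denote by $I_{n,m}$ the set of increasing $m$-tuples
$\bi=(i_1,\dots,i_m)$ from $\{1,\dots,n\}$, and put
$h_\bi\equiv h(X_{i_1},\dots,X_{i_m})$. The complete U-statistic of
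\citet{hoeffding} is
\[
U_n\equiv\binom nm^{-1}\sum_{\bi\in I_{n,m}}h_\bi .
\]
An incomplete U-statistic \citep{blom} saves computation by keeping only some of
these terms. To select them by Bernoulli sampling, fix an integer budget
$1\le N<\binom nm$ and set $p\equiv N/\binom nm$ and $q\equiv 1-p$. Let
$\cZ=(Z_\bi)_{\bi\in I_{n,m}}$ be independent Bernoulli($p$) variables,
independent of the data $\cX=(X_1,\dots,X_n)$, and define
\[
\Uinc\equiv\frac1{\hat N}\sum_{\bi\in I_{n,m}}Z_\bi h_\bi,
\qquad \hat N\equiv\sum_{\bi\in I_{n,m}}Z_\bi ,
\]
with $\Uinc\equiv0$ if $\hat N=0$. Our standing assumptions are
\begin{equation}\label{standing}
\E[h]=0,\qquad 0<\sigma_h^2\equiv\E[h^2]<\infty,\qquad 2\le m<n/2 .
\end{equation}
The rank $d$ of $h$ is the least $r$ for which
$\E[h(X_1,\dots,X_m)\mid X_1,\dots,X_r]$ has positive variance. We also write
\[
g(x)\equiv\E[h(x,X_2,\dots,X_m)],\qquad \sigma_g^2\equiv\E[g^2],\qquad
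\sigma^2\equiv m^2\sigma_g^2+\frac nN\sigma_h^2 .
\]
For a fixed kernel and $n,N\to\infty$, it follows from \citet{janson} that each
of the following has a standard normal limit:
\begin{itemize}
\item[(i)] $\sqrt n\,\Uinc/(m\sigma_g)$, if $\sigma_g>0$ and $n/N\to0$
(``$N\gg n$'');
\item[(ii)] $\sqrt N\,\Uinc/\sigma_h$, if $N/n^d\to0$ (``$N\ll n^d$'');
\item[(iii)] $\sqrt n\,\Uinc/\sigma$, if $\sigma_g>0$ and $n/N$ has a finite
positive limit (``$N\asymp n$'').
\end{itemize}

Berry--Esseen (B-E) bounds for $\Uinc$ were given by \citet{chenkato} in high
dimensions and by \citet{peng} with random forests in view. \citet{leung} proved
bounds for all three limits, and reached the rate $n^{-1/2}$ in (iii) with only a
third moment on $h$. For (ii) and (iii), that proof represents $\Uinc$ as a
Studentized nonlinear statistic. It then combines the Stein-method framework and
variable censoring of \citet{lsz} with an exponential lower tail bound of
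\citet{leungshao}. \citet{nikoo} later improved the bound for (ii) by inserting a
sharper variance estimate into the same proof. We know of no other proof of these
bounds.

Here we prove the three theorems of \citet{leung} without that machinery. The
point is to apply the classical B-E theorem, conditionally on the data,
\emph{before} dealing with the randomness of the conditional variance. The
samplers are then gone, and what is left is the expectation of an explicit smooth
function of two complete U-statistics.

Several ingredients are borrowed. Clearing the denominator of a ratio is an old
device; see \citet{fieller}. Approximating the sampling error given $\cX$, and
then approximating $U_n$, is the scheme of \citet{chenkato}, also followed by
\citet{leung}. The decomposition \eqref{split} and the leave-one-out calculation
behind \eqref{loo} come from \citet[Section~3 and Appendix~E.1]{leung}, where
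they are applied to solutions of the Stein equation. For regime (i) we follow
\citet{peng} and \citet{leung}, except that conditioning on $\cZ$ replaces the
censoring of $\hat N$.

Section~\ref{sec:outline} outlines the argument and Section~\ref{sec:main} states
the results, which are proved in Sections~\ref{sec:large} and~\ref{sec:proofs}.
Section~\ref{sec:discuss} gives a further strengthening.

As for notation, $\Phi$ and $\phi$ are the standard normal distribution function
and density, $I(\cdot)$ is an indicator, and $\|\cdot\|_r$ is the $L_r$-norm.
Omitted arguments inside an expectation are $X_1,X_2,\dots$. The complete
U-statistic with kernel $f$ is denoted by $U_f$. All our bounds are unchanged when
$h$ is rescaled, so \emph{in Section~\ref{sec:outline} and in every proof we take
$\sigma_h=1$}.

\section{The conditional normal approximation of $\Uinc$}\label{sec:outline}

Fix $t\in\R$. If $\hat N>0$, then $\Uinc\le t$ means that
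$\sum_\bi Z_\bi(h_\bi-t)\le0$. After centering the samplers, this reads
\begin{equation}\label{clear}
\Uinc\le t\quad\Longleftrightarrow\quad
\sum_{\bi\in I_{n,m}}(Z_\bi-p)(h_\bi-t)\le N(t-U_n).
\end{equation}
Given $\cX$, the sum has independent centered terms, and there is no remainder.
With
\begin{equation}\label{bAV}
b\equiv\sqrt{N/q},\qquad A\equiv b(t-U_n),\qquad V\equiv U_{h^2}-U_n^2,\qquad
\psi(x)\equiv-\tfrac12x\phi(x),
\end{equation}
the classical B-E theorem and an expansion about $V=1$ will give
\[
P(\Uinc\le t\mid\cX)\approx\Phi(A/\sqrt V)\approx\Phi(A)+(V-1)\psi(A).
\]
As a function of $t$, $\E[\Phi(A)]$ is the distribution function of $U_n$ plus an
independent normal variable. If $h$ has a fourth moment, the last term is harmless
because $\E|V-1|=O(n^{-1/2})$. With only a third moment, $\E|V-1|$ can be nearly
as large as $n^{-1/3}$, so the sign of that term has to be kept. Its mean is small
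because the linear part of $V-1$ is a sum of centered functions of single
observations, and no single observation has much effect on $\psi(A)$.

\section{The main results}\label{sec:main}

When $\sigma_g>0$, let
\[
\rho\equiv\Big\{\frac mn\Big(\frac{\sigma_h^2}{m\sigma_g^2}-1\Big)\Big\}^{1/2},
\qquad \fB_2\equiv\frac{\E[|g|^3]}{\sqrt n\,\sigma_g^3}+\rho .
\]

\begin{theorem}[``$N\gg n$'']\label{thm:large}
If \eqref{standing} holds and $\sigma_g>0$, then
\[
\sup_{z\in\R}\Big|P\Big(\frac{\sqrt n\,\Uinc}{m\sigma_g}\le z\Big)-\Phi(z)\Big|
\le6.1\,\fB_2+2\Big(\frac{nq\sigma_h^2}{Nm\sigma_g^2}\Big)^{1/2}+\sqrt{\frac qN}.
\]
\end{theorem}

For the other two regimes, let $\Psi_1(x)\equiv\E[h^2(x,X_2,\dots,X_m)]$, and
split $U_{h^2}$ into its linear part $L$ and its Hoeffding remainder $\cR$:
\begin{equation}\label{split}
\frac{U_{h^2}}{\sigma_h^2}-1=L+\cR,\qquad L\equiv\sum_{i=1}^nL_i,\qquad
L_i\equiv\frac mn\Big(\frac{\Psi_1(X_i)}{\sigma_h^2}-1\Big).
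\end{equation}
Further, put
\[
\beta\equiv\frac{\E[|h|^3]}{\sigma_h^3\sqrt{Nq}},\quad
\lambda\equiv\frac{m^{3/2}\E[\Psi_1^{3/2}]}{\sqrt n\,\sigma_h^3},\quad
\kappa\equiv\frac{\sqrt{m\E[(h^2-\sigma_h^2)^2]}}{\sqrt n\,\sigma_h^2},\quad
\tau^2\equiv\frac{N\var[U_n]}{q\sigma_h^2}.
\]
We allow $\kappa=\infty$, so each minimum below gives a third moment bound and a
fourth moment bound at once.

\begin{theorem}[``$N\ll n^d$'']\label{thm:small}
If \eqref{standing} holds and $\E[|h|^3]<\infty$, then
\[
\sup_{z\in\R}\Big|P\Big(\frac{\sqrt N\,\Uinc}{\sigma_h}\le z\Big)-\Phi(z)\Big|
\le70\big\{\beta+\tau^2+\min\big(\lambda+\|\cR\|_1,\ \kappa\big)\big\}.
\]
\end{theorem}

\begin{theorem}[``$N\asymp n$'']\label{thm:main}
If \eqref{standing} holds, $\sigma_g>0$ and $\E[|h|^3]<\infty$, then
\[
\sup_{z\in\R}\Big|P\Big(\frac{\sqrt n\,\Uinc}{\sigma}\le z\Big)-\Phi(z)\Big|
\le70\bigg\{\beta+\fB_2+\frac mn+
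\min\bigg(\Big(1+\sqrt{\frac{mN}{nq}}\Big)\lambda+\|\cR\|_1,\ \kappa\bigg)\bigg\}.
\]
\end{theorem}

Each statement implies the theorem with the same number in \citet{leung}. For
Theorem~\ref{thm:large} this is immediate, since that bound has the same terms
with $1/\sqrt N$ in place of $\sqrt{q/N}$. The other two are stated there in terms
of
\[
\fB_1\equiv(1-2p+2p^2)\beta+\exp\Big(\frac{-n\sigma_h^6}{24m(\E[|h|^3])^2}\Big)
\ge\frac\beta2 .
\]
\begin{itemize}
\item Up to an absolute constant, the two bounds of \citet[Theorem~3.3]{leung} are
\[
\fB_1+\fB_2+\sqrt{\frac m{nq}}+\Big(1+\sqrt{\frac{mN}{nq}}\Big)\lambda+\|\cR\|_{3/2}
\quad\text{and}\quad
\fB_1+\fB_2+\sqrt{\frac m{nq}}+\frac N{n^2q}+\kappa .
\]
Both follow from Theorem~\ref{thm:main}, as $m/n\le\sqrt{m/(nq)}$ and
$\|\cR\|_1\le\|\cR\|_{3/2}$.

\item Up to an absolute constant, those of \citet[Theorem~3.2]{leung} are
$\fB_1+\sqrt{NK_{n,m,d}/q}$ plus either $\lambda+\|\cR\|_{3/2}$ or $\kappa$, where
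$K_{n,m,d}\equiv\binom nm^{-1}\sum_{r=d}^m\binom{m-1}{r-1}\binom{n-m}{m-r}$.
In Theorem~\ref{thm:small} we may replace $\tau^2$ by $\min(1,\tau^2)\le\tau$, and
$\var[U_n]\le K_{n,m,d}\sigma_h^2$ by \citet[Theorem~5.2]{hoeffding}, so both
follow. The sharper inequality $\var[U_n]\le\binom md\binom nd^{-1}\sigma_h^2$ of
\citet{nikoo} gives their Corollary~1 in the same way. For a fixed kernel, the
error term of order $(N/n^d)^{1/2}$ in these results has become $N/n^d$.
\end{itemize}

\subsection{Tools for the proofs}

We quote four standard results. If $Y_1,\dots,Y_k$ are independent and centered,
then
\begin{align}
\sup_{x\in\R}\Big|P\Big(\sum_jY_j\le x\Big)-\Phi(x/s)\Big|
&\le\frac{0.56}{s^3}\sum_j\E|Y_j|^3
\quad\text{if }s^2\equiv\sum_j\E[Y_j^2]\in(0,\infty),\label{BE}\\
\E\Big|\sum_jY_j\Big|^{3/2}&\le2\sum_j\E|Y_j|^{3/2}.\label{vBE}
\end{align}
These are the classical B-E theorem, with the constant of \citet{shevtsova}, and
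Theorem~2 of \citet{vbe}.

The third is the Hoeffding decomposition \citep[Chapter~1]{kb}. For a symmetric,
square-integrable kernel $f$ of degree $m$, one has $U_f-\E[f]=\sum_SH_S$, summed
over $S\subset\{1,\dots,n\}$ with $1\le|S|\le m$. The $H_S$ are centered and
orthogonal, $H_S$ depends only on $(X_i)_{i\in S}$, and
\begin{equation}\label{hoeff}
\sum_{|S|=r}\E[H_S^2]=w_rv_r,\qquad\text{where }
w_r\equiv\binom mr\Big/\binom nr,\quad v_r\ge0,\quad\sum_{r=1}^mv_r=\var[f].
\end{equation}
For $f=h$, one has $H_{\{i\}}=mg(X_i)/n$ and $v_1=m\sigma_g^2$. Since
$w_m\le w_r\le(m/n)^r$, it follows that
\begin{equation}\label{varU}
\binom nm^{-1}\var[f]\le\var[U_f]\le\frac mn\var[f].
\end{equation}

For the fourth, let $W\equiv\sum_ig(X_i)/(\sqrt n\,\sigma_g)$, let $\Delta$ be a
function of $\cX$, and let $\Delta_i$ be a function of $(X_j)_{j\ne i}$ for each
$i$. Inequality (2.5) of \citet{chenshao}, followed by the Cauchy--Schwarz
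inequality, gives
\begin{equation}\label{CS}
\sup_{z\in\R}|P(W+\Delta\le z)-\Phi(z)|\le
\frac{6.1\,\E[|g|^3]}{\sqrt n\,\sigma_g^3}+\|\Delta\|_2
+\Big(\sum_{i=1}^n\|\Delta-\Delta_i\|_2^2\Big)^{1/2}.
\end{equation}
Theorem~\ref{thm:small} does not use \eqref{CS}. Theorem~\ref{thm:main} uses it
only through the known bound \eqref{complete} for the complete U-statistic, which
\citet{leung} also takes as given.

We also need some calculus. The function $\psi=\phi'/2$ satisfies $|\psi|\le1/8$
and $|\psi'|\le1/5$, and for all $x\in\R$,
\begin{align}
|\Phi(ax)-\Phi(x)|&\le|a-1| &&(a\ge0),\label{c1}\\
\big|\Phi\big(x/\sqrt{v+\epsilon x^2}\big)-\Phi(x/\sqrt v)\big|&\le\epsilon/4
&&(v>0,\ \epsilon\ge0),\label{c2}\\
\big|\Phi(x/\sqrt v)-\Phi(x)-(v-1)\psi(x)\big|&\le(v-1)^2/2 &&(v\ge1/2).\label{c3}
\end{align}
Indeed, the left side of \eqref{c1} never exceeds $1/2$, and
$|\partial_a\Phi(ax)|=2|\psi(ax)|/a\le1/2$ for $a\ge1/2$. In \eqref{c2}, the
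derivative in $\epsilon$ is $-y^3\phi(y)/2$ with $y=x/\sqrt{v+\epsilon x^2}$, and
$|y^3\phi(y)|\le1/2$. For \eqref{c3}, the first two derivatives of
$\Phi(x/\sqrt v)$ in $v$ are $\psi(y)/v$ and $\phi'''(y)/(4v^2)$ with
$y=x/\sqrt v$, and $|\phi'''|\le1$.

\section{Proof of Theorem~\ref{thm:large}, the regime ``$N\gg n$''}\label{sec:large}

Put $c\equiv\sqrt n/(m\sigma_g)$. Then $cU_n=W+\Delta$ with
$\Delta\equiv c\sum_{|S|\ge2}H_S$. Let $\Delta_i$ be this sum without the terms
with $i\in S$. For $r\ge2$ we have $w_r\le(m/n)^2$ and, as $m/n<1/2$, also
$rw_r\le2(m/n)^2$. Since $c^2(m/n)^2\sum_{r\ge2}v_r=\rho^2$, \eqref{hoeff} gives
\begin{equation}\label{Delta}
\|\Delta\|_2^2=c^2\sum_{r\ge2}w_rv_r\le\rho^2,\qquad
\sum_i\|\Delta-\Delta_i\|_2^2=c^2\sum_{r\ge2}rw_rv_r\le2\rho^2 .
\end{equation}
With \eqref{CS}, this recovers the B-E bound for complete U-statistics
\citep{chenshao,peng}:
\begin{equation}\label{complete}
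\sup_{z\in\R}\Big|P\Big(\frac{\sqrt n\,U_n}{m\sigma_g}\le z\Big)-\Phi(z)\Big|
\le6.1\,\fB_2 .
\end{equation}

Next let $\Gamma\equiv(c/N)\sum_\bi(Z_\bi-p)h_\bi$, and let $\Gamma_i$ be this sum
without the terms involving $X_i$. The terms are orthogonal and each involves $m$
observations, so
\[
\E[\Gamma^2]=c^2q/N,\qquad\sum_i\E[(\Gamma-\Gamma_i)^2]=mc^2q/N .
\]
If $\hat N>0$, then $c\,\Uinc\le z$ is equivalent to
$W+\Delta+\Gamma\le z\hat N/N$. Applying \eqref{CS} with $\cZ$ fixed, and then
\eqref{Delta} and \eqref{c1}, we get
\[
|P(c\,\Uinc\le z\mid\cZ)-\Phi(z)|\le6.1\,\fB_2+\E[\Gamma^2\mid\cZ]^{1/2}
+\E\Big[\sum_i(\Gamma-\Gamma_i)^2\Bigm|\cZ\Big]^{1/2}+\Big|\frac{\hat N}N-1\Big| .
\]
This is also true if $\hat N=0$, because the last term is then $1$. By Jensen's
inequality and $\var[\hat N]=Nq$, the right side has mean at most
$6.1\,\fB_2+2c\sqrt{mq/N}+\sqrt{q/N}$, which is the stated bound. \qed

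\section{Proofs of Theorems~\ref{thm:small} and~\ref{thm:main}, the regimes
``$N\ll n^d$'' and ``$N\asymp n$''}\label{sec:proofs}

Both proofs use the next two lemmas, which make the two approximations of
Section~\ref{sec:outline} precise. We assume $\E[|h|^3]<\infty$, let $t\in\R$ be
arbitrary, and use the notation \eqref{bAV}.

\begin{lemma}[Conditional B-E bound]\label{lem:cond}
On the event $\{V>0\}$,
\[
\big|P(\Uinc\le t\mid\cX)-\Phi(A/\sqrt V)\big|
\le\frac{24\,U_{|h|^3}}{V^{3/2}\sqrt{Nq}} .
\]
\end{lemma}

\begin{proof}
Fix $\cX$. The numbers $h_\bi$ have average $U_n$ and variance $V$. Let
$\gamma\equiv V^{-3/2}\binom nm^{-1}\sum_\bi|h_\bi-U_n|^3$, so that
$1\le\gamma\le8U_{|h|^3}/V^{3/2}$, and let $\delta\equiv t-U_n=A/b$. The sum in
\eqref{clear} has variance $Nq(V+\delta^2)$. Since $\E|Z_\bi-p|^3\le pq$, the
absolute third moments of its terms add up to at most
\[
pq\sum_\bi|h_\bi-t|^3\le4Nq\,(\gamma V^{3/2}+|\delta|^3)
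\le4Nq\,\gamma\,(V+\delta^2)^{3/2}.
\]
By \eqref{BE}, the probability of the event on the right of \eqref{clear} is
therefore within $2.24\gamma/\sqrt{Nq}$ of
\[
\Phi\bigg(\frac{N\delta}{\sqrt{Nq(V+\delta^2)}}\bigg)
=\Phi\bigg(\frac A{\sqrt{V+A^2/b^2}}\bigg).
\]
By \eqref{c2}, this is within $1/(4N)$ of $\Phi(A/\sqrt V)$. The equivalence
\eqref{clear} can fail only if $\hat N=0$, which has probability at most
$e^{-N}\le1/(2N)$. The three errors add up to at most $3\gamma/\sqrt{Nq}$.
\end{proof}

Since $\Psi_1\ge0$ and $\E[\Psi_1]=1$, we have
$|\Psi_1-1|^{3/2}\le\Psi_1^{3/2}+1$ and
$\E[\Psi_1^{1/2}]\le1\le\E[\Psi_1^{3/2}]$. Hence, by \eqref{vBE},
\begin{equation}\label{Lmom}
\E|L|^{3/2}\le2n\,\E|L_1|^{3/2}\le4\lambda .
\end{equation}

\begin{lemma}[Removing the conditional variance]\label{lem:var}
\[
\big|P(\Uinc\le t)-\E[\Phi(A)]\big|\le68\beta+5\var[U_n]
+\min\Big(40\lambda+5\|\cR\|_1+\big|\E[L\psi(A)]\big|,\ 5\kappa\Big).
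\]
\end{lemma}

\begin{proof}
Write $V-1=\Lambda+Q$, where $\Lambda$ and $Q$ are any functions of $\cX$. We claim
that
\begin{equation}\label{pointwise}
\big|P(\Uinc\le t\mid\cX)-\Phi(A)-\Lambda\psi(A)\big|
\le\frac{68\,U_{|h|^3}}{\sqrt{Nq}}+10|\Lambda|^{3/2}+5|Q| .
\end{equation}
If $|\Lambda|\le1/4$ and $|Q|\le1/4$, then $V\ge1/2$. Lemma~\ref{lem:cond} and
\eqref{c3} then bound the left side by $68\,U_{|h|^3}/\sqrt{Nq}$ plus
\[
\tfrac12(\Lambda+Q)^2+\tfrac18|Q|\le|\Lambda|^{3/2}+|Q| .
\]
Otherwise $1\le8|\Lambda|^{3/2}+4|Q|$, and the left side is at most
\[
1+\tfrac18|\Lambda|\le\tfrac98+\tfrac18|\Lambda|^{3/2}\le10|\Lambda|^{3/2}+5|Q| .
\]
This proves \eqref{pointwise}, in which we now take expectations. The choice
$\Lambda=L$, $Q=\cR-U_n^2$ gives the first entry of the minimum, by \eqref{Lmom}.
The choice $\Lambda=0$, $Q=U_{h^2}-1-U_n^2$ gives the second, because
$\E|U_{h^2}-1|\le\kappa$ by \eqref{varU}.
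\end{proof}

In each regime it remains to bound $\E[L\psi(A)]$ and to compare $\E[\Phi(A)]$
with $\Phi(z)$.

\subsection{Proof of Theorem~\ref{thm:small}}

Take $t=z/\sqrt N$ and put $x\equiv z/\sqrt q$. Then $A-x=-bU_n$ has mean $0$ and
variance $\tau^2$. Using $\E[L]=0$, Young's inequality in the form
$|uv|\le|u|^{3/2}+|v|^3$, and \eqref{Lmom},
\[
\big|\E[L\psi(A)]\big|=\big|\E[L(\psi(A)-\psi(x))]\big|
\le4\lambda+\E|\psi(A)-\psi(x)|^3\le4\lambda+\tau^2 ,
\]
where the last step uses $|\psi(A)-\psi(x)|\le\min(1,|A-x|)$. Taylor's theorem
gives $|\E[\Phi(A)]-\Phi(x)|\le\tau^2/8$. By \eqref{c1} and \eqref{varU},
\[
|\Phi(x)-\Phi(z)|\le1-\sqrt q\le p\le N\var[U_n]\le\tau^2 .
\]
Since also $\var[U_n]\le\tau^2$, Lemma~\ref{lem:var} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Take $t=z\sigma/\sqrt n$. Let $A'$ be obtained from $A$ by deleting the terms of
$U_n$ that involve $X_1$. These make up a fraction $m/n$ of all terms, and each
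satisfies $\E[|h_\bi|\mid X_1]\le\Psi_1^{1/2}(X_1)$. Thus
$\E[|A-A'|\mid X_1]\le(bm/n)\Psi_1^{1/2}(X_1)$. As $L_1$ is centered and
independent of $A'$, symmetry gives
\begin{equation}\label{loo}
\big|\E[L\psi(A)]\big|=n\big|\E[L_1(\psi(A)-\psi(A'))]\big|
\le\frac{bm^2}{5n}\,\E\big[(\Psi_1+1)\Psi_1^{1/2}\big]
\le\sqrt{\frac{mN}{nq}}\,\lambda .
\end{equation}

Next, $\E[\Phi(A)]=P(U_n+Y/b\le t)$ for a standard normal $Y$ independent of
$\cX$. Condition on $Y$ and use \eqref{complete} to replace $U_n$ by an
independent centered normal variable of variance $m^2\sigma_g^2/n$. This gives
\[
\big|\E[\Phi(A)]-\Phi(z\sigma/\tilde\sigma)\big|\le6.1\,\fB_2,
\qquad\text{where }
\tilde\sigma^2\equiv m^2\sigma_g^2+\frac{nq}N=\sigma^2-n\binom nm^{-1}.
\]
By \eqref{c1}, $|\Phi(z\sigma/\tilde\sigma)-\Phi(z)|\le1-\tilde\sigma/\sigma$.
Since $\sigma^2\ge m^2\sigma_g^2$ and $\frac mn\binom nm=\binom{n-1}{m-1}\ge n/2$,
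\[
\Big(1-\frac{\tilde\sigma}\sigma\Big)^2\le\frac{\sigma^2-\tilde\sigma^2}{\sigma^2}
\le\frac2{nm\sigma_g^2}=2\Big(\frac1n+\frac{\rho^2}m\Big)\le2\,\fB_2^2 .
\]
Therefore
\begin{equation}\label{conv}
\big|\E[\Phi(A)]-\Phi(z)\big|\le8\,\fB_2 .
\end{equation}
The theorem follows from Lemma~\ref{lem:var}, \eqref{loo}, \eqref{conv} and
$\var[U_n]\le m/n$. \qed

\section{Discussion}\label{sec:discuss}

Three parts of the earlier proof have dropped out. The numerator remainder caused
by $\hat N$ \citep[Appendix~D]{leung} does not arise, because \eqref{clear} is
exact. No lower tail bound for $U_{h^2}$ is needed, because \eqref{pointwise} is
trivially true when $V$ is small. Finally, $\psi(A)$ involves neither the samplers
nor $U_{h^2}$, so \eqref{pointwise} and \eqref{loo} replace the analysis of the
Stein equation and of the denominator remainder
\citep[Appendices~C, E and~F]{leung}.

Like its predecessor, the third moment bound in Theorem~\ref{thm:main}
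deteriorates as $N/n$ grows, through the factor $\sqrt{mN/(nq)}$. That factor can
be removed by a slightly longer estimate of the covariance in \eqref{loo}. The
argument is given in Appendix~\ref{app}, and nothing above depends on it.

\begin{proposition}\label{prop}
Under the assumptions of Theorem~\ref{thm:main},
\[
\sup_{z\in\R}\Big|P\Big(\frac{\sqrt n\,\Uinc}{\sigma}\le z\Big)-\Phi(z)\Big|
\le70\big\{\beta+\fB_2+\lambda+\|\cR\|_1\big\}.
\]
\end{proposition}

For a fixed kernel with a third moment, $\|\cR\|_{3/2}=O(n^{-2/3})$ by the moment
inequality for degenerate U-statistics \citep[Theorem~2.1.3]{kb}. So if
$\sigma_g>0$ and $p\le1/2$, the error is $O(N^{-1/2}+n^{-1/2})$ whatever the ratio
$N/n$.

\appendix
\section{Proof of Proposition~\ref{prop}}\label{app}

In view of Lemma~\ref{lem:var}, \eqref{conv} and $\var[U_n]\le m/n\le\lambda$, it
is enough to show that $|\E[L\psi(A)]|\le8\lambda+15\,\fB_2$. We have
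$\psi(A)=\int\psi'(y)I(y\le A)\,dy$ and $\int|\psi'|=4\sup|\psi|\le1$. Each event
$\{y\le A\}$ has the form $\{W+\Delta\le x\}$ for a nonrandom $x$, with $\Delta$ as
in Section~\ref{sec:large}. So it suffices to prove the same bound for $|\E[LJ]|$,
where $J\equiv I(W+\Delta\le x)$.

Let $f$ equal $1$ on $(-\infty,x]$ and $0$ on $[x+\fB_2,\infty)$, and interpolate
linearly in between. Both $J$ and $f(W)$ lie between $I(W+|\Delta|\le x)$ and
$I(W-|\Delta|\le x+\fB_2)$. Applying \eqref{CS} to $\pm|\Delta|$ and
$\pm|\Delta_i|$, and using \eqref{Delta}, we get
$\E|J-f(W)|^3\le\E|J-f(W)|\le13\,\fB_2$. By Young's inequality and \eqref{Lmom},
\[
\big|\E[L(J-f(W))]\big|\le4\lambda+13\,\fB_2 .
\]
Now put $\xi\equiv g(X_1)/(\sqrt n\,\sigma_g)$. By \eqref{BE} and $n\ge5$, the
probability that $W-\xi$ falls in a given interval of length $\fB_2$ is at most
$(0.4+2\cdot0.56)\sqrt{n/(n-1)}\,\fB_2\le2\,\fB_2$. Hence
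$F(u)\equiv\E[f(W-\xi+u)]$ is $2$-Lipschitz. Since $W-\xi$ is independent of
$X_1$,
\[
\big|\E[Lf(W)]\big|=n\big|\E[L_1(F(\xi)-F(0))]\big|
\le2n\big(\E|L_1|^{3/2}+\E|\xi|^3\big)\le4\lambda+2\,\fB_2 .
\]
Adding the last two displays completes the proof. \qed

\end{document}
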